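\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\nH}{\nabla^{\perp}H}
\newcommand{\bn}{\overline{\nabla}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{The Ruh--Vilms theorem in Riemannian manifolds and the spaces that admit a harmonic Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramos and Ripoll extended the Ruh--Vilms theorem to hypersurfaces of symmetric spaces. We treat submanifolds of any codimension in any Riemannian manifold $N$. After a curvature correction of the Sasaki metric of the Grassmann bundle, the tension field of the Gauss lift is exactly $(H,\nH)$, as in Euclidean space. Thus the lift is vertically harmonic precisely when the mean curvature vector is parallel, and harmonic precisely when the submanifold is minimal.

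We then determine when the theorem holds in its strict form, for a Gauss map into an arbitrary pseudo-Riemannian manifold that is nondegenerate on the fibres. For hypersurfaces, this happens if and only if the Ricci tensor of $N$ is parallel for a metric connection whose torsion is a Killing $3$-form. In particular, it happens in every Einstein manifold. For complete $N$, the target can be a pseudo-sphere if and only if $N$ is naturally reductive. In higher codimension, the strict pointwise form of the theorem characterizes constant curvature.
\end{abstract}

\section{Introduction}

In 1970 Ruh and Vilms \cite{RV} computed the tension field of the Gauss map $\N$ of a submanifold $M^m$ of $\R^n$. They found that
\begin{equation}\label{rv}
\tau(\N)=\nH,
\end{equation}
where $H$ is the trace of the second fundamental form $B$. So $\N$ is harmonic exactly when $H$ is parallel. For a hypersurface this means constant mean curvature (CMC).

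\medskip

There are two ways of carrying this result to a curved ambient space $N^n$. The first is to translate the unit normal into a fixed sphere. This was done for $\mathbb{S}^3$ in \cite{Ma}, for Lie groups with a bi-invariant metric in \cite{EFFR}, and for their quotients in \cite{BR}. A.~Ramos and J.~Ripoll \cite{RR} then proved:

\medskip
\noindent\emph{A two-sided hypersurface of a symmetric space $\G/\K$ has a Gauss map into the unit pseudo-sphere of the Lie algebra of $\G$, and this map is harmonic exactly when the hypersurface has CMC.}
\medskip

\noindent Later D.~Bustos and Ripoll \cite{BuR} studied, in higher codimension, the sphere-valued map attached to a parallel unit normal field. Recently D.~Lee \cite{Le} obtained the equivalence for hypersurfaces of manifolds carrying a flat metric connection with parallel skew torsion. All these ambient spaces are locally homogeneous.

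\medskip

The second way is to use the Gauss lift $\gamma(p)=T_pM$, with values in the Grassmann bundle of $N$. It was studied by C.~M.~Wood \cite{Wo} and by G.~Jensen and M.~Rigoli \cite{JR}. A tangent vector to the bundle at a plane $\sigma$ has a horizontal part $X$ and a vertical part $U$. For the Sasaki metric $|X|^2+|U|^2$ one has (see also \cite{KY})
\begin{equation}\label{sasaki}
\tau(\gamma)=\Big(H+\sum_{i,j}R\big(e_j,B(e_i,e_j)\big)e_i,\ \ \nH-r\Big).
\end{equation}
Here $e_1,\dots,e_m$ is an orthonormal basis of $\sigma=T_pM$, and $r$ is the tangent-normal block of the partial Ricci tensor $\Ric_\sigma(X,Y)=\sum_j\langle R(X,e_j)e_j,Y\rangle$. The vertical part reproduces \eqref{rv} only when $r=0$, as in space forms or for hypersurfaces of Einstein manifolds. Even then a curvature term remains in the horizontal part.

\medskip

Our first result is that a single correction of the metric removes both curvature terms, in every ambient space and in every codimension. For
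\[
G_\lambda=|U|^2+\lambda|X|^2-\Ric_\sigma(X,X)
\]
we prove that $\tau(\gamma)=(H,\nH)$ (Theorem \ref{main}). For large $\lambda$ the tensor $G_\lambda$ is a Riemannian metric over any given compact set, and over all of $N$ if the sectional curvature is bounded above. When $2\le m\le n-2$ the correction is essentially unique (Proposition \ref{unique}). It follows that the Gauss lifts of a mean curvature flow solve the harmonic map heat flow. M.-T.~Wang \cite{Wa} proved this in $\R^n$. N.~Koike and H.~Yamamoto \cite{KY} obtained the vertical part of the equation for hypersurfaces, with the Sasaki metric, by letting the ambient metric evolve by a Ricci flow.

\medskip

The theorem of Ramos and Ripoll has a stronger conclusion than vertical harmonicity: their map is harmonic even if $H\ne0$. One would like to know all the spaces where such a map exists. We allow as a \emph{Gauss map} any composition $\N=\Phi\circ\gamma$, where $\Phi$ is a fixed smooth map from the Grassmann bundle to a pseudo-Riemannian manifold. We ask only that the metric induced by $\Phi$ on the fibres be nondegenerate at some point. The answer is the following.

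\begin{itemize}
\item A Gauss map that is harmonic exactly on the CMC hypersurfaces exists if and only if there is a Killing $3$-form $T$ such that $\Ric$ is parallel for $\nabla-T$ (Theorem \ref{hyp}). This includes all Einstein manifolds, homogeneous or not, and it excludes $\mathrm{Sol}_3$.
\item If $N$ is complete, such a map with values in a pseudo-sphere exists if and only if $N$ is a naturally reductive homogeneous space (Theorem \ref{natred}). This is the exact range of the statement of \cite{RR}.
\item In a symmetric space the map of \cite{RR} has a version in any codimension. It is harmonic if and only if $\nH=0$ and $R(H,\xi)=0$ for all normal vectors $\xi$ (Theorem \ref{symm}).
\item In codimension at least two, a Gauss map whose tension field vanishes exactly at the zeros of $\nH$, as in \eqref{rv}, exists if and only if $N$ has constant curvature (Theorem \ref{codim}).
\end{itemize}

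Section \ref{sec2} contains the formula for $\tau(\gamma)$ and the lemmas on general targets. Section \ref{sec3} deals with hypersurfaces, and Section \ref{sec4} with higher codimension.

\section{The Gauss map of a submanifold of a Riemannian manifold}\label{sec2}

Throughout, $N$ is a connected Riemannian manifold of dimension $n\ge3$, and $1\le m\le n-1$. Submanifolds are $m$-dimensional, immersed and connected, with oriented normal bundle. They need not be complete. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$. Symmetric $2$-tensors are often written as quadratic forms.

\subsection{Preliminaries}

Let $\pi:\Gr\to N$ be the bundle of $m$-planes $\sigma\subset T_xN$ with an orientation of $\sigma^\perp$. The superscripts $\top$ and $\perp$ denote the projections to $\sigma$ and $\sigma^\perp$. For an endomorphism $L$ of $T_xN$, define $L^\sigma\in\Hom(\sigma,\sigma^\perp)$ by $L^\sigma e=(Le)^\perp$.

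The velocity of a curve $\sigma(t)$ in $\Gr$ is identified with a pair
\[
(X,U)\in T_xN\oplus\Hom(\sigma,\sigma^\perp),
\]
where $X$ is the velocity of the base curve and $Ue=(\nabla_te)^\perp$ for any field $e(t)\in\sigma(t)$. If $\Pi$ is the orthogonal projection to $\sigma$, then $\nabla_t\Pi=U+U^*$.

Let $D$ be the connection on $\Gr$ that equals $\nabla$ on the first summand and is given on the second by
\[
(D_tV)e=(\nabla_t(Ve))^\perp-V(\nabla_te)^\top .
\]
It preserves $|X|^2$ and $|U|^2$. On each fibre it is the Levi-Civita connection of the standard metric $|U|^2$ of the Grassmannian. For a two-parameter family of planes with base velocities $X,Y$ we have $\nabla_s\nabla_t\Pi-\nabla_t\nabla_s\Pi=[R(X,Y),\Pi]$. The block $\sigma\to\sigma^\perp$ of this identity gives the torsion of $D$:
\begin{equation}\label{tor}
\Tor\big((X,U),(Y,V)\big)=\big(0,R(X,Y)^\sigma\big).
\end{equation}
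We abbreviate $(X,0)$ to $X$ and $(0,U)$ to $U$. Differentiating with an orthonormal frame of $\sigma(t)$ such that $\nabla_te_j=Ue_j$, we find
\begin{equation}\label{dric}
(D_{(X,U)}\Ric_\sigma)(Y,Z)=\sum_j\big[(\nabla_XR)(Y,e_j,e_j,Z)+R(Y,Ue_j,e_j,Z)+R(Y,e_j,Ue_j,Z)\big]
\end{equation}
and, for a fixed endomorphism $L$ of $T_xN$,
\begin{equation}\label{dL}
(D_UL^\sigma)e=(LUe)^\perp-U(Le)^\top .
\end{equation}

Let $M$ be a submanifold and $\gamma:M\to\Gr$ its Gauss lift. Then
\[
\gamma_i:=d\gamma(e_i)=(e_i,B_i),\qquad B_i=B(e_i,\cdot).
\]
Define $r\in\Hom(\sigma,\sigma^\perp)$ by $\langle re,\xi\rangle=\Ric_\sigma(e,\xi)$. The Codazzi equation gives
\begin{equation}\label{codazzi}
\sum_i(\nabla_{e_i}B)(e_i,\cdot)=\nH-r,\qquad\text{so that}\qquad \tr Dd\gamma=(H,\nH-r).
\end{equation}

Let $G$ be any symmetric $2$-tensor on $\Gr$, possibly degenerate. Define a covector field $\E_G$ along $\gamma$ by
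\[
\frac{d}{dt}\Big|_{t=0}\frac12\int_M\tr\gamma_t^*G=-\int_M\E_G(\zeta).
\]
Here $\gamma_t:M\to\Gr$ is an arbitrary compactly supported variation of the map $\gamma$, with velocity $\zeta$, and the metric of $M$ is kept fixed. The derivative of $\frac12\tr\gamma_t^*G$ is
\[
\sum_i\big[\tfrac12(D_\zeta G)(\gamma_i,\gamma_i)+G(D_{e_i}\zeta+\Tor(\zeta,\gamma_i),\gamma_i)\big].
\]
Integration by parts yields
\begin{equation}\label{EL}
\begin{split}
\E_G(\zeta)={}&G\big((H,\nH-r),\zeta\big)\\
&+\sum_i\Big[(D_{\gamma_i}G)(\gamma_i,\zeta)-\tfrac12(D_\zeta G)(\gamma_i,\gamma_i)-G\big(\Tor(\zeta,\gamma_i),\gamma_i\big)\Big].
\end{split}
\end{equation}
This expression is linear in $G$. Suppose that $\Phi$ maps $\Gr$ to a pseudo-Riemannian manifold $(\Sigma,g_\Sigma)$ and that $G=\Phi^*g_\Sigma$. Then the first variation formula for the energy of $\Phi\circ\gamma$ gives
\begin{equation}\label{pull}
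\E_G(\zeta)=g_\Sigma\big(\tau(\Phi\circ\gamma),d\Phi(\zeta)\big).
\end{equation}

We shall use the following elementary fact three times.

\begin{lemma}\label{alg}
Let $F(Z;X,Y)$ be a trilinear form, symmetric in $X,Y$. If $2F(X;X,Z)=F(Z;X,X)$ for all $X,Z$, then $F=0$.
\end{lemma}

\begin{proof}
Polarization gives $F(X;Y,Z)+F(Y;X,Z)=F(Z;X,Y)$. Adding the same identity with $Y$ and $Z$ exchanged, we get $2F(X;Y,Z)=0$.
\end{proof}

\subsection{Harmonicity of $\gamma$ and the mean curvature vector}

For $\lambda\in\R$ put
\[
G_\lambda=|U|^2+\lambda|X|^2-\Ric_\sigma(X,X).
\]
Wherever the sectional curvature of $N$ is at most $\kappa$, with $\kappa\ge0$, this tensor is positive definite for $\lambda>m\kappa$.

\begin{theorem}\label{main}
Let $M$ be a submanifold of any Riemannian manifold $N$, and let $\lambda\in\R$. Then
\[
\E_{G_\lambda}=G_\lambda\big((H,\nH),\,\cdot\,\big).
\]
Hence, wherever $G_\lambda$ is nondegenerate, the tension field of $\gamma:M\to(\Gr,G_\lambda)$ is
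\begin{equation}\label{tension}
\tau(\gamma)=(H,\nH).
\end{equation}
\end{theorem}

\begin{proof}
We have $DG_\lambda=-D\Ric_\sigma$. For a vertical vector $U$, formulas \eqref{tor} and \eqref{EL} give
\[
\E_{G_\lambda}(U)=\langle\nH-r,U\rangle+\frac12\sum_i(D_U\Ric_\sigma)(e_i,e_i).
\]
By \eqref{dric} the last term is $\sum_{i,j}R(e_i,e_j,Ue_j,e_i)=\langle r,U\rangle$. Thus $\E_{G_\lambda}(U)=\langle\nH,U\rangle$.

For a horizontal vector $Z$, the same formulas give $\E_{G_\lambda}(Z)=G_\lambda(H,Z)+I_1-I_2$, where, with $B_{ij}=B(e_i,e_j)$,
\begin{align*}
I_1&=\sum_{i,j}\big[\tfrac12(\nabla_ZR)(e_i,e_j,e_j,e_i)-(\nabla_{e_i}R)(e_i,e_j,e_j,Z)\big],\\
I_2&=\sum_{i,j}\big[R(e_i,B_{ij},e_j,Z)+R(e_i,e_j,B_{ij},Z)+R(Z,e_i,e_j,B_{ij})\big].
\end{align*}
The second Bianchi identity reads
\[
(\nabla_ZR)(e_i,e_j,e_j,e_i)=(\nabla_{e_i}R)(e_i,e_j,e_j,Z)+(\nabla_{e_j}R)(e_j,e_i,e_i,Z),
\]
so $I_1=0$. In $I_2$ the middle terms sum to zero because $B_{ij}=B_{ji}$. The first term equals $-R(Z,e_j,e_i,B_{ij})$, and cancels the third after summation. So $I_2=0$. Formula \eqref{tension} follows from \eqref{pull} with $\Phi$ the identity.
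\end{proof}

We call $\gamma$ \emph{vertically harmonic} if the vertical part of $\tau(\gamma)$ vanishes. Equivalently, $\gamma$ is critical for the energy among all lifts of the immersion.

\begin{corollary}\label{cor1}
Assume that the sectional curvature of $N$ is bounded above, and choose $\lambda$ so that $G_\lambda$ is Riemannian. Then:
\begin{description}
\item[(i)] $M$ has parallel mean curvature vector if and only if $\gamma$ is vertically harmonic.
\item[(ii)] $M$ is minimal if and only if $\gamma$ is harmonic.
\item[(iii)] The Gauss lift of a minimal surface of $N$ is a minimal surface of $(\Gr,G_\lambda)$.
\item[(iv)] If $F_t:M\to N$ satisfies $\partial_tF_t=H$, its Gauss lifts satisfy $\partial_t\gamma_t=\tau(\gamma_t)$, where $M$ carries the metric induced by $F_t$.
\end{description}
\end{corollary}

\begin{proof}
Items (i) and (ii) are read off from \eqref{tension}. For a minimal submanifold with induced metric $g_M$, the Gauss equation gives $\gamma^*G_\lambda=\lambda g_M-\Ric^M$. If $m=2$, then $\gamma$ is therefore a conformal harmonic immersion, which proves (iii). In (iv) we have $(\nabla_t\partial_iF)^\perp=\nabla^\perp_{\partial_i}H$, that is, $\partial_t\gamma_t=(H,\nH)$.
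\end{proof}

\subsection{Gauss maps with an arbitrary target}

Let $\Phi:\Gr\to\Sigma$ be a smooth map to a pseudo-Riemannian manifold. It assigns to each submanifold the Gauss map $\N=\Phi\circ\gamma$. We call $\Phi$ \emph{nondegenerate} if $\Phi^*g_\Sigma$ is nondegenerate on the vertical space at one point of $\Gr$ at least.

The first lemma produces a target from a tensor. It uses the Riemann extension of Patterson and Walker \cite{PW}.

\begin{lemma}\label{real}
Let $G$ be a symmetric $2$-tensor on $\Gr$ such that $\E_G=G((0,\nH),\cdot)$ for every submanifold. Then there is an embedding $\Phi$ of $\Gr$ in a pseudo-Riemannian manifold $\Sigma$ such that $\Phi^*g_\Sigma=G$ and, for every submanifold,
\[
\tau(\N)=d\Phi(0,\nH).
\]
\end{lemma}

\begin{proof}
If $G$ is nondegenerate, take the identity of $(\Gr,G)$. In general, let $q$ be the symmetric $(1,2)$-tensor on $\Gr$ defined by
\[
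q(\zeta,\zeta)=\big(-UX^\top,\ \tfrac1m|X|^2r\big),\qquad\zeta=(X,U).
\]
The connection $\hat D=D-\frac12\Tor+q$ is torsion-free. By \eqref{codazzi}, $\hat\tau:=\tr\hat Dd\gamma=(0,\nH)$.

Let $\Sigma=T^*\Gr$, with canonical coordinates $(y^j,p_j)$, and let $\hat\Gamma^l_{jk}$ be the Christoffel symbols of $\hat D$. The formula
\[
g_\Sigma=2\,dy^jdp_j+\big(G_{jk}-2p_l\hat\Gamma^l_{jk}\big)dy^jdy^k
\]
defines a pseudo-Riemannian metric on $\Sigma$ \cite{PW}. The zero section $\Phi$ satisfies $\Phi^*g_\Sigma=G$. By \eqref{pull} and the hypothesis, $g_\Sigma(\tau(\N),\partial_{y^j})=G_{jk}\hat\tau^k$. Varying the coordinate $p_l$ in the energy of $\N$ gives
\[
g_\Sigma(\tau(\N),\partial_{p_l})=\Delta\gamma^l+\hat\Gamma^l_{jk}\langle d\gamma^j,d\gamma^k\rangle=\hat\tau^l .
\]
The vector $d\Phi(\hat\tau)$ has the same products with $\partial_{y^j}$ and $\partial_{p_l}$, so it equals $\tau(\N)$.
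\end{proof}

\noindent\textbf{Remark.} The lemma applies to $G=0$ in every $N$, and then gives a map with totally null image. This is why nondegeneracy is required. For hypersurfaces we shall see that it is automatic for the maps in question when $\Sigma$ is Riemannian or a pseudo-sphere.

\medskip

To obtain obstructions we need enough test submanifolds.

\begin{lemma}\label{jets}
Let $\sigma\in\Gr$ and let $B:\sigma\times\sigma\to\sigma^\perp$ be symmetric and bilinear. There is a submanifold tangent to $\sigma$ whose second fundamental form at the point of tangency is $B$, and which has $\nH=0$ at that point. If $m=n-1$, it can be chosen with CMC.
\end{lemma}

\begin{proof}
In normal coordinates take the graph over $\sigma$ of $\frac12B(y,y)+|y|^2Ly$, with $L:\sigma\to\sigma^\perp$ linear. The cubic term adds $(2m+4)L$ to the value of $\nH$ at the origin. A suitable $L$ proves the first claim.

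Let $m=n-1$ and regard $B$ as real-valued. The mean curvature of the graph of $f$ is a smooth function $F(y,f,\partial f,\partial^2f)$, and $F(0,0,0,\cdot)$ is the trace. Put $f(y)=\varepsilon^2w(y/\varepsilon)$, with $w(z)=\frac12B(z,z)+v(z)$. Here $v$ is a $C^{2,1/2}$ function on the closed unit ball whose $2$-jet at $0$ vanishes. We must solve
\[
F(\varepsilon z,\varepsilon^2w,\varepsilon\,\partial w,\partial^2w)-\tr B=0 .
\]
The left side is a smooth function of $(\varepsilon,v)$ near $(0,0)$, with values in the $C^{0,1/2}$ functions that vanish at $0$. For $\varepsilon=0$ it equals $\Delta v$. Between these spaces $\Delta$ has a bounded right inverse: solve the Dirichlet problem and subtract the second Taylor polynomial at $0$, which is harmonic. The implicit function theorem gives a solution for small $\varepsilon>0$. It is smooth by elliptic regularity.
\end{proof}

When $\nH=0$, the right side of \eqref{EL} is a polynomial in $B$ of degree at most two. Denote its homogeneous parts by $\E^0_G,\E^1_G,\E^2_G$. By Lemma \ref{jets} and \eqref{pull}, \emph{all three vanish identically for $G=\Phi^*g_\Sigma$} in each of the following cases:
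\begin{itemize}
\item $\tau(\N)$ vanishes at every zero of $\nH$, on every submanifold;
\item $m=n-1$ and $\N$ is harmonic on every CMC hypersurface.
\end{itemize}

Decompose an arbitrary $G$ as
\[
G=C(U,U)+2\theta_X(U)+P(X,X).
\]
Let $e\in\sigma$ and $\xi\in\sigma^\perp$ be unit vectors, and put $V=e^\flat\otimes\xi$. For $B=e^\flat\otimes e^\flat\otimes\xi$, formula \eqref{EL} gives
\begin{align}
\E^1_G(U)&=\theta_\xi(U)+(D_eC)(V,U)+(D_V\theta)_e(U)-(D_U\theta)_e(V),\label{linv}\\
\E^1_G(Z)&=P(\xi,Z)+(D_VP)(e,Z)+(D_e\theta)_Z(V)-(D_Z\theta)_e(V)-C\big(R(Z,e)^\sigma,V\big).\label{linh}
\end{align}

We recall some facts about the oriented Grassmannian \cite{He}. It is a compact symmetric space, and its Killing fields are the fields $\sigma\mapsto L^\sigma$ with $L\in\mathfrak{so}(n)$. It is irreducible unless $(m,n)=(2,4)$, when it is $\mathbb S^2\times\mathbb S^2$. Identify $\Hom(\sigma,\sigma^\perp)$ with $\sigma\wedge\sigma^\perp$. The parallel symmetric $2$-tensors are then $\langle(a+b*)U,U\rangle$, where $*$ is the Hodge star and $b=0$ unless $(m,n)=(2,4)$. In that case we work with a local orientation of $N$.

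\begin{lemma}\label{structure}
\emph{(a)} If $\E^2_G\equiv0$, then $C=\langle(a+b*)\,\cdot,\cdot\rangle$ with $a,b$ constant, and $\theta_Z=\langle T_Z^\sigma,\cdot\rangle$ for a $1$-form $Z\mapsto T_Z$ on $N$ with values in the skew endomorphisms.

\emph{(b)} If also $\E^1_G\equiv0$, then $T(X,Y,Z)=\langle T_XY,Z\rangle$ is a $3$-form, and $T=0$ when $m\le n-2$.
\end{lemma}

\begin{proof}
(a) Fix $\zeta$. We have $\E^2_G(\zeta)=\sum_iF(B_i,B_i)$, where $F$ is the symmetric bilinear form on the vertical space given by
\[
F(V,V)=(D_VG)(V,\zeta)-\tfrac12(D_\zeta G)(V,V).
\]
Polarize in $B$, and insert $e^\flat\otimes e^\flat\otimes\xi$ and $f^\flat\otimes f^\flat\otimes\xi'$. This gives $\langle e,f\rangle F(e^\flat\otimes\xi,f^\flat\otimes\xi')=0$. By continuity $F=0$.

For vertical $\zeta$, Lemma \ref{alg} now shows that $C$ is parallel on each fibre. So $C$ has the stated form, with $a,b$ functions on $N$. For $\zeta=Z$ horizontal, $F=0$ says that
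\[
2(D_V\theta)_Z(V)=\big\langle(Z(a)+Z(b)*)V,V\big\rangle .
\]
Let $V$ be the velocity of a geodesic of the fibre. The right side is constant along the geodesic, and the left side is the derivative of the bounded function $2\theta_Z(V)$. So both vanish. Hence $a,b$ are constant and $\theta_Z$ is dual to a Killing field of the fibre.

(b) By (a), equation \eqref{linv} becomes $T_\xi^\sigma+2D_VT_e^\sigma=0$. Evaluating on $e$ and using \eqref{dL}, we get
\[
(T_\xi e+2T_e\xi)^\perp=0 .
\]
The product with $\xi$ gives $\langle T_\xi\xi,e\rangle=0$ for all orthonormal $e,\xi$. So $T_\xi\xi=0$, and $T$ is a $3$-form. The equation now reads $(T_e\xi)^\perp=0$. If $m\le n-2$, this says that $T$ vanishes on every orthonormal triple.
\end{proof}

As a first application we show that the correction in Theorem \ref{main} is forced.

\begin{proposition}\label{unique}
Let $2\le m\le n-2$. Let $G$ be a pseudo-Riemannian metric on $\Gr$ that induces the standard metric on the fibres and for which \eqref{tension} holds on every submanifold. Then $G=G_0+S(X,X)$, where $S$ is a parallel symmetric tensor of $N$. In particular, if the holonomy of $N$ is irreducible, then $G=G_\lambda$ for some $\lambda$.
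\end{proposition}

\begin{proof}
Let $C,\theta,P$ refer to $G'=G-G_0$, so that $C=0$. By Theorem \ref{main} and Lemma \ref{jets},
\[
\E^0_{G'}=\E^2_{G'}=0,\qquad \E^1_{G'}=G'(H,\cdot).
\]
Lemma \ref{structure}(a) and \eqref{linv} give $D_VT_e^\sigma=0$. Evaluate this on $e$ and on a vector $f\in\sigma$ orthogonal to $e$. By \eqref{dL} we get $(T_e\xi)^\perp=0$ and $\langle T_ef,e\rangle=0$. So $T=0$, and \eqref{linh} reduces to
\begin{equation}\label{dP}
(D_{e^\flat\otimes\xi}P)(e,Z)=0 .
\end{equation}
The trilinear form $(D_{e^\flat\otimes\xi}P)(f,f')$ on $\sigma$ is thus skew in $e,f$ and symmetric in $f,f'$, hence zero. The planes containing a given vector $f$ form a connected set, so $P_\sigma(f,f)$ is the same for all of them. Any two vectors lie in a common $m$-plane. Therefore this function of $f$ satisfies the parallelogram law, and is a quadratic form $S$.

The difference $P'=P-S$ satisfies \eqref{dP} and vanishes on $\sigma\times\sigma$. Rotate $e$ towards $\xi$, keeping $\sigma\cap e^\perp$ fixed. Differentiating $P'(e,e)=0$ gives $P'(e,\xi)=0$, so $P'(e,Z)=0$ for all $Z$. Differentiating this last identity gives $P'(\xi,Z)=0$. Hence $P=S$.

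Finally, $\E^0_{G'}(Z)=0$ says that the quadratic form $(\nabla_XS)(X,Z)-\frac12(\nabla_ZS)(X,X)$ in $X$ has zero trace on every $m$-plane. Since $m<n$ it vanishes, and $\nabla S=0$ by Lemma \ref{alg}.
\end{proof}

\section{Ruh--Vilms theorem for hypersurfaces}\label{sec3}

In this section $m=n-1$, so $\Gr$ is the unit tangent bundle $SN$, with $\sigma=\eta^\perp$. We represent a vertical vector by $u=\nabla_t\eta\in\eta^\perp$, which corresponds to $U=-u^\flat\otimes\eta$. If $L$ is skew, $L^\sigma$ is represented by $L\eta$. For a hypersurface write $H=h\eta$ and $A=-\nabla\eta$. Then
\[
\gamma_i=(e_i,-Ae_i),\qquad \tr Dd\gamma=\big(h\eta,\,-\grad h+(\Ric\eta)^\top\big),
\]
and $\nH$ is represented by $-\grad h$.

The contact form $\alpha(X,u)=\langle X,\eta\rangle$ satisfies $\gamma^*\alpha=0$. So the energy density of $f\alpha^2$ vanishes to second order in any variation of $\gamma$, and
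\begin{equation}\label{contact}
\E_{f\alpha^2}=0\qquad\text{for every function $f$ on $SN$.}
\end{equation}

\subsection{Einstein manifolds and Killing $3$-forms}

A $3$-form $T$ is \emph{Killing} if $\nabla T$ is a $4$-form, that is, if $(\nabla_XT)(X,\cdot,\cdot)=0$ for all $X$. For any $3$-form $T$ put
\[
\bn_XY=\nabla_XY-T_XY,\qquad G^T=|u|^2+2T(X,\eta,u)+R(X,\eta,\eta,X).
\]
The connection $\bn$ is metric, with torsion $-2T$.

\begin{proposition}\label{GT}
If $T$ is a Killing $3$-form, then on every hypersurface
\[
\E_{G^T}(Z,u)=G^T\big((0,-\grad h),(Z,u)\big)+\tfrac12(\bn_Z\Ric)(\eta,\eta)-(\bn_\eta\Ric)(\eta,Z).
\]
\end{proposition}

\begin{proof}
Write $G^T=G_0+\Ric(X,X)+2\theta_X(u)$, where $\theta_X(u)=T(X,\eta,u)$. Theorem \ref{main} gives
\[
\E_{G_0}(Z,u)=-\langle\grad h,u\rangle-h\Ric(\eta,Z).
\]
Formula \eqref{EL} and the contracted Bianchi identity give
\[
\E_{\Ric}(Z,u)=h\Ric(\eta,Z)+\tfrac12(\nabla_Z\Ric)(\eta,\eta)-(\nabla_\eta\Ric)(\eta,Z).
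\]
For the third summand we use
\begin{equation}\label{dtheta}
(D_{(X,v)}\theta)_Y(u)=(\nabla_XT)(Y,\eta,u)+T(Y,v,u).
\end{equation}
Choose the $e_i$ to be eigenvectors of $A$. Each term of \eqref{EL} containing $D\theta$ is then a value of $T$ or of $\nabla T$ with $e_i$ repeated, and vanishes. There remains
\[
\E_{2\theta}(Z,u)=T(Z,\eta,-\grad h+\Ric\eta)-s,\qquad s=\sum_iT\big(e_i,\eta,R(Z,e_i)\eta\big).
\]
Since $J=T_\eta$ is a skew endomorphism of $\eta^\perp$, the symmetries of $R$ give
\[
s=-\sum_iR(Z,e_i,\eta,Je_i)=\sum_iR(Z,Je_i,\eta,e_i)=\sum_iT\big(e_i,\eta,R(e_i,\eta)Z\big).
\]
As $\nabla T$ is a $4$-form, both $(\nabla^2_{e_i,\eta}T)(e_i,\eta,Z)$ and $(\nabla^2_{\eta,e_i}T)(e_i,\eta,Z)$ vanish. The Ricci identity therefore yields
\[
0=\sum_i\big[T(R(e_i,\eta)e_i,\eta,Z)+T(e_i,R(e_i,\eta)\eta,Z)+T(e_i,\eta,R(e_i,\eta)Z)\big].
\]
The first terms sum to $-T(\Ric\eta,\eta,Z)$. The second terms sum to zero, because $R(\cdot,\eta)\eta$ is symmetric. So $s=-T(Z,\eta,\Ric\eta)$, and
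\[
\E_{2\theta}(Z,u)=-T(Z,\eta,\grad h)+2T(Z,\eta,\Ric\eta).
\]
To conclude, add the three contributions and observe that
\[
\tfrac12\big((\bn-\nabla)_Z\Ric\big)(\eta,\eta)-\big((\bn-\nabla)_\eta\Ric\big)(\eta,Z)=\Ric(T_Z\eta-T_\eta Z,\eta)=2T(Z,\eta,\Ric\eta).\qedhere
\]
\end{proof}

\begin{theorem}\label{hyp}
For a Riemannian manifold $N$ of dimension at least $3$, these conditions are equivalent:
\begin{description}
\item[(i)] There is a nondegenerate $\Phi:SN\to\Sigma$ such that a hypersurface has CMC if and only if $\N=\Phi\circ\gamma$ is harmonic.
\item[(ii)] There is a nondegenerate $\Phi:SN\to\Sigma$ such that $\N$ is harmonic on every CMC hypersurface.
\item[(iii)] There is a Killing $3$-form $T$ on $N$, possibly zero, such that $\bn\Ric=0$.
\end{description}
Here $\Ric$ is the Ricci tensor of the Levi-Civita connection.
\end{theorem}

\begin{proof}
If (iii) holds, Proposition \ref{GT} and Lemma \ref{real} give an embedding $\Phi$ with $\Phi^*g_\Sigma=G^T$ and $\tau(\N)=-d\Phi(0,\grad h)$. This proves (i), which implies (ii).

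Assume (ii) and let $G=\Phi^*g_\Sigma$. By Lemma \ref{structure}, $C=a|u|^2$ with $a$ constant, and $a\ne0$ by nondegeneracy. Divide $G$ by $a$. The same lemma then gives
\[
G=G^T+P'_\eta(X,X)
\]
for some $3$-form $T$ and some family $P'_\eta$ of symmetric forms. The involution $\eta\mapsto-\eta$ preserves $G^T$ and permutes the Gauss lifts of CMC hypersurfaces. We may therefore replace $G$ by its average under this involution. Now $P'_{-\eta}=P'_\eta$, and $\E_G$ still vanishes on all CMC hypersurfaces.

We apply \eqref{linh} with $\xi=\eta$, so that $V$ is represented by $-e$. By Proposition \ref{GT} for the zero form, the summand $|u|^2+R(X,\eta,\eta,X)$ does not contribute to $\E^1_G$. Using \eqref{dtheta} we obtain
\[
P'_\eta(\eta,Z)-(D_{(0,e)}P')(e,Z)-(\nabla_eT)(Z,\eta,e)=0 .
\]
Let $\eta(t)$ be a unit speed great circle in a fibre, put $e(t)=\eta'(t)$, and keep $Z$ fixed. Since $e'=-\eta$, the last equation says that
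\[
P'_\eta(e,Z)+(\nabla_\eta T)(Z,\eta,e)
\]
is constant in $t$. This expression changes sign when $t$ increases by $\pi$. So it is zero, for all $e\perp\eta$ and all $Z$.

For $Z\perp\eta$, its first term is symmetric in $e,Z$ and its second term is skew. So both vanish, and $T$ is Killing. For $Z=\eta$ we get $P'_\eta(e,\eta)=0$. Thus
\begin{equation}\label{normalform}
G=G^T+f\alpha^2
\end{equation}
for some function $f$. By \eqref{contact} and Proposition \ref{GT}, we have $(\bn_Z\Ric)(\eta,\eta)=2(\bn_\eta\Ric)(\eta,Z)$ for all $\eta$ and $Z$. Lemma \ref{alg} gives $\bn\Ric=0$.
\end{proof}

Taking $T=0$ and using \eqref{contact}, we obtain:

\begin{corollary}\label{einstein}
Every manifold with parallel Ricci tensor, and in particular every Einstein manifold, has a nondegenerate Gauss map that is harmonic exactly on the CMC hypersurfaces. If in addition the sectional curvature is positive, or negative, the Gauss lift itself has this property, for the metric
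\[
|u|^2+R(X,\eta,\eta,X)+\langle X,\eta\rangle^2
\]
on $SN$. This metric is Riemannian in the positive case.
\end{corollary}

\noindent\textbf{Remark.} For any $3$-form one has $(\nabla_XT)(X,\cdot,\cdot)=(\bn_XT)(X,\cdot,\cdot)$, so $T$ is Killing whenever $\bn T=0$. A Sasakian manifold carries such a connection, for which the Reeb field $\xi$ is parallel \cite{FI}. Hence Theorem \ref{hyp} also applies to Sasakian manifolds whose Ricci tensor is a constant linear combination of the metric and $\xi^\flat\otimes\xi^\flat$.

\medskip

\noindent\textbf{Remark.} Suppose that $\N$ is harmonic on all CMC hypersurfaces and that $\Phi=\phi\circ\pi$ is constant on the fibres. Then $\tau(\N)=h\,d\phi(\eta)+\sum_i\nabla d\phi(e_i,e_i)$. By Lemma \ref{jets}, $h$ and $\eta$ are arbitrary, so $\Phi$ is constant. For a Riemannian target, nondegeneracy in Theorem \ref{hyp} thus only means that $\Phi$ is not constant.

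For such a target the tensor \eqref{normalform} is positive semidefinite. This forces $R(X,\eta,\eta,X)\ge|T_X\eta|^2$ for all orthonormal $X,\eta$. So an indefinite target, as in \cite{RR}, is unavoidable as soon as $N$ has a plane of negative curvature. Conversely, if (iii) holds and the inequality is always strict, then $(SN,G^T+\alpha^2)$ is a Riemannian target. We do not decide whether a Riemannian target exists in the borderline case.

\begin{corollary}
Let $N$ be a complete simply connected $3$-manifold with a nondegenerate Gauss map that is harmonic on all CMC surfaces. Then $N$ is homogeneous and its isometry group has dimension at least $4$. In particular, $\mathrm{Sol}_3$ has no such Gauss map.
\end{corollary}

\begin{proof}
In dimension $3$ a Killing $3$-form is a constant multiple of the volume form, so $\bn T=0$. Also $\Ric$ determines $R$, so $\bn R=0$. By the Ambrose--Singer theorem, a complete simply connected manifold with a $3$-form satisfying these two equations is naturally reductive. In dimension $3$ these spaces are the homogeneous ones whose isometry group has dimension $4$ or $6$. For both facts see \cite[Chapter 6]{TV}.
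\end{proof}

\subsection{The Gauss map on naturally reductive spaces}

Recall that $N=\G/\K$ is \emph{naturally reductive} if, for some connected transitive group $\G$ of isometries, there is an $\mathrm{Ad}(\K)$-invariant splitting $\mathfrak g=\mathfrak k\oplus\mathfrak m$ such that $\langle[X,Y]_{\mathfrak m},Z\rangle$ is a $3$-form on $\mathfrak m$. We use a theorem of Kostant \cite{Ko} (see also \cite{DZ}):

\medskip
\noindent\emph{Replace $\G$ by its connected subgroup with Lie algebra $\mathfrak m+[\mathfrak m,\mathfrak m]$, which is still transitive. Then $\mathfrak g$ has a nondegenerate $\mathrm{Ad}(\G)$-invariant symmetric bilinear form $Q$ such that $Q(\mathfrak k,\mathfrak m)=0$ and $Q|_{\mathfrak m}$ is the metric of $N$.}
\medskip

Let $K_v$ be the Killing field generated by $v\in\mathfrak g$. Define $\Gamma_x:T_xN\to\mathfrak g$ by
\begin{equation}\label{Gamma}
Q(\Gamma_xw,v)=\langle w,K_v(x)\rangle .
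\end{equation}
This map is $\G$-equivariant, and at the base point it is the inclusion of $\mathfrak m$. So each $\Gamma_x$ is isometric. For a symmetric space, $\Gamma$ is the translation used in \cite{RR}.

By a \emph{pseudo-sphere} we mean the quadric $\{Q(v,v)=1\}$ in a finite-dimensional real vector space $\mathbb V$ with a nondegenerate symmetric bilinear form $Q$. In the next theorem, the implication from (i) to (ii) is the argument of \cite{BR,RR} combined with Kostant's form. The main point is the converse, where $\Phi$ is not assumed to be linear or equivariant.

\begin{theorem}\label{natred}
For a complete Riemannian manifold $N$ of dimension at least $3$, these conditions are equivalent:
\begin{description}
\item[(i)] $N$ is a naturally reductive homogeneous space.
\item[(ii)] There is a smooth map $\Phi$ from $SN$ to a pseudo-sphere such that a hypersurface has CMC if and only if $\N=\Phi\circ\gamma$ is harmonic.
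\item[(iii)] There is a nonconstant smooth map $\Phi$ from $SN$ to a pseudo-sphere such that $\N$ is harmonic on every CMC hypersurface.
\end{description}
\end{theorem}

\begin{proof}
Assume (i) and put $\Phi(\eta)=\Gamma\eta$. By \cite[Proposition 1]{FR}, for any Killing field $K$ and any hypersurface,
\[
\Delta\langle\eta,K\rangle=-\langle\grad h,K\rangle-\big(|A|^2+\Ric(\eta,\eta)\big)\langle\eta,K\rangle .
\]
In view of \eqref{Gamma}, this means that
\[
\Delta\N=-\Gamma(\grad h)-\big(|A|^2+\Ric(\eta,\eta)\big)\N .
\]
The component tangent to the pseudo-sphere is $\tau(\N)=-\Gamma(\grad h)$. This proves (ii), which implies (iii).

Assume (iii), and let $G=\Phi^*Q$. By Lemma \ref{structure}, $C=a|u|^2$ and $\theta$ comes from a $3$-form. Since $A$ is symmetric, $\tr\gamma^*G=a|A|^2+\sum_iP(e_i,e_i)$. On a CMC hypersurface the harmonic map equation therefore reads
\begin{equation}\label{sphere}
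d\Phi\big(h\eta,(\Ric\eta)^\top\big)+\sum_i(Dd\Phi)(\gamma_i,\gamma_i)+\Big(a|A|^2+\sum_iP(e_i,e_i)\Big)\Phi=0,
\end{equation}
where $\Phi$ is viewed as a $\mathbb V$-valued function and the first two terms add up to $\Delta\N$. By Lemma \ref{jets}, the parts of \eqref{sphere} of each degree in $A$ vanish separately.

Take $A=e^\flat\otimes e$. The quadratic part shows that, on each fibre $\mathbb S^m$, the Hessian of every component $f$ of $\Phi$ is $-af$ times the metric. The divergence of this equation is $-am\,df+(m-1)\,df=-a\,df$, that is, $(m-1)(a-1)\,df=0$. By the last remark, $\Phi$ is not constant on all fibres. Hence $a=1$, and every $f$ is a spherical harmonic of degree one. Thus $\Phi(\eta)=\Gamma\eta$ for a $\mathbb V$-valued $1$-form $\Gamma$ on $N$. Each $\Gamma_x$ is isometric, because $Q(\Phi,\Phi)=1$.

Put $\omega(X,Y)=(\nabla_X\Gamma)Y$. The part of $\Delta(\Gamma\eta)$ that is linear in $A$ is
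\[
h\,\omega(\eta,\eta)-2\sum_i\omega(e_i,Ae_i).
\]
So \eqref{sphere} gives $\omega(\eta,\eta)=2\omega(e,e)$ for all orthonormal $e,\eta$. Exchanging $e$ and $\eta$, we see that both sides vanish, so $\omega$ is skew. Consequently \eqref{Gamma} defines a Killing field $K_v$ for every $v\in\mathbb V$.

Fix $x\in N$, and for $w\in T_xN$ put $s(w)=K_{\Gamma_xw}$. At $x$ we have
\[
s(w)(x)=w,\qquad \langle\nabla_Ys(w),Z\rangle=Q\big(\omega(Y,Z),\Gamma w\big).
\]
The last expression is skew in $Y,Z$. It is also skew in $Z,w$, since $\Gamma$ is isometric. So it is a $3$-form in $Y,Z,w$.

The Killing fields span every tangent space and $N$ is complete. Hence the identity component $\G$ of the isometry group is transitive. Average the linear map $s:T_xN\to\mathfrak g$ over the compact isotropy group $\K$ of $x$. It becomes $\K$-equivariant, it still satisfies $s(w)(x)=w$, and $\langle\nabla_Ys(w),Z\rangle$ is still a $3$-form. Its image $\mathfrak m$ is then an $\mathrm{Ad}(\K)$-invariant complement of $\mathfrak k$, and
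\[
\big\langle[s(Y),s(Z)](x),w\big\rangle=\langle\nabla_Ys(Z),w\rangle-\langle\nabla_Zs(Y),w\rangle
\]
is a $3$-form. This proves (i).
\end{proof}

\section{Ruh--Vilms theorem in higher codimension}\label{sec4}

\subsection{The Gauss map on symmetric spaces}

Let $N$ be a symmetric space, let $\G$ be its group of transvections, and let $Q$ and $\Gamma$ be as in \eqref{Gamma}. The natural extension of the map of \cite{RR} to a submanifold of codimension $k$ is
\[
\N(p)=\Gamma_p(T_pM^\perp).
\]
It takes values in the Grassmannian of $Q$-positive $k$-planes of $\mathfrak g$. This is a pseudo-Riemannian symmetric space. Its tangent space at $W$ is $\Hom(W,W^\perp)$, and its Levi-Civita connection is obtained by projecting the flat derivative of $\mathfrak g$ to $W$ and to $W^\perp$.

\begin{theorem}\label{symm}
For every submanifold $M$ of a symmetric space and every normal vector $\xi$,
\[
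\tau(\N)(\Gamma\xi)=-\sum_j\langle\nabla^\perp_{e_j}H,\xi\rangle\,\Gamma e_j+[\Gamma H,\Gamma\xi].
\]
Consequently $\N$ is harmonic if and only if $\nH=0$ and $R(H,\xi)=0$ for every normal vector $\xi$. The second condition always holds for hypersurfaces, for minimal submanifolds, and in $\R^n$.
\end{theorem}

\begin{proof}
The transvections $\exp(t\,\Gamma X)$ realize parallel transport along the geodesic with velocity $X$. So the equivariance of $\Gamma$ gives
\[
\omega(X,Y):=(\nabla_X\Gamma)Y=[\Gamma X,\Gamma Y],\qquad(\nabla_X\omega)(Y,Z)=[\Gamma X,[\Gamma Y,\Gamma Z]]=\Gamma\big(R(Y,Z)X\big).
\]
The element $\omega(X,Y)$ lies in the isotropy algebra of $p$, which is orthogonal to $\Gamma(T_pN)$. As the isotropy representation is faithful, it vanishes if and only if $R(X,Y)=0$.

Let $A_\xi$ be the shape operator of a normal field $\xi$. We have $X(\Gamma\xi)=\omega(X,\xi)-\Gamma A_\xi X+\Gamma\nabla^\perp_X\xi$. So the connection induced on the bundle of planes $\N(p)$ is $\nabla^\perp$, and
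\[
d\N(X)(\Gamma\xi)=\omega(X,\xi)-\Gamma A_\xi X .
\]
Choose the frame $e_i$ geodesic at $p$, and $\xi$ with $\nabla^\perp\xi=0$ at $p$. Then $\tau(\N)(\Gamma\xi)$ is the component orthogonal to $\N(p)$ of
\[
\sum_ie_i\big(\omega(e_i,\xi)-\Gamma A_\xi e_i\big)=\omega(H,\xi)-2\sum_i\omega(e_i,A_\xi e_i)+\Gamma\sum_i\big[R(e_i,\xi)e_i-\nabla_{e_i}(A_\xi e_i)\big].
\]
The middle term vanishes because $\omega$ is skew. By \eqref{codazzi}, the product of the last sum with $e_j$ is
\[
-\Ric_\sigma(\xi,e_j)-\langle\nabla^\perp_{e_j}H,\xi\rangle+\Ric_\sigma(e_j,\xi)=-\langle\nabla^\perp_{e_j}H,\xi\rangle .
\]
This proves the formula. Its two terms lie in complementary subspaces of $\mathfrak g$, which gives the equivalence.
\end{proof}

\subsection{A characterization of constant sectional curvature}

Both Theorem \ref{main} and Theorem \ref{symm} contain a term of order zero in $H$. We end by showing that, in codimension at least two, such a term can be avoided only in constant curvature, whatever the Gauss map.

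\begin{theorem}\label{codim}
Let $1\le m\le n-2$. These conditions are equivalent:
\begin{description}
\item[(i)] $N$ has constant sectional curvature.
\item[(ii)] There is a nondegenerate $\Phi:\Gr\to\Sigma$ such that, on every submanifold, $\tau(\N)$ and $\nH$ have the same zeros.
\item[(iii)] There is a nondegenerate $\Phi:\Gr\to\Sigma$ such that, on every submanifold, $\tau(\N)$ vanishes at the zeros of $\nH$.
\end{description}
\end{theorem}

\begin{proof}
If the curvature is a constant $c$, then $G_{mc}=|U|^2+c|X^\top|^2$, and $H$ lies in the kernel of this tensor. Theorem \ref{main} and Lemma \ref{real} give (ii). (For $\R^n$ and $\mathbb S^n\subset\R^{n+1}$, condition (ii) already follows from \eqref{rv}.) Clearly (ii) implies (iii).

Assume (iii) and let $G=\Phi^*g_\Sigma$. By Lemma \ref{structure}, $\theta=0$ and $C=\langle(a+b*)\,\cdot,\cdot\rangle$. By nondegeneracy, $a+b*$ is invertible. Identify a skew endomorphism $L$ with a bivector by $\langle L,Z\wedge W\rangle=\langle LZ,W\rangle$, and put
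\[
\widetilde R(X,Y,Z,W)=\big\langle(a+b*)R(X,Y),Z\wedge W\big\rangle .
\]
Equation \eqref{linh} becomes
\begin{equation}\label{closed}
P(\xi,Z)+(D_{e^\flat\otimes\xi}P)(e,Z)=\widetilde R(Z,e,e,\xi).
\end{equation}

Let $e,\xi,\xi'\in T_xN$ be orthonormal. Since $m-1\le n-3$, there is an $(m-1)$-plane $\sigma_0$ orthogonal to them. Fix $Z$. On the unit sphere of the span of $e,\xi,\xi'$ consider the function
\[
\varphi(y)=P_{\sigma_0\oplus\R y}(y,Z),
\]
with the normal orientations chosen continuously. By \eqref{closed}, $d\varphi_y(w)=\widetilde R(Z,y,y,w)$. This $1$-form is closed. Evaluating its exterior derivative at $y=e$ on $\xi',\xi$, we find
\[
2\widetilde R(Z,e,\xi',\xi)=\widetilde R(Z,\xi',\xi,e)+\widetilde R(Z,\xi,e,\xi').
\]
Thus $\widetilde R(Z,e,\xi',\xi)$ is one third of its cyclic sum over $e,\xi',\xi$. This holds for every orthonormal triple, so $\widetilde R(Z,e,\xi',\xi)=\widetilde R(Z,\xi',\xi,e)$. Taking $Z=e$ gives
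\[
\widetilde R(e,\xi',\xi,e)=0\qquad\text{for all orthonormal }e,\xi,\xi'.
\]

The same identity holds for $R$. This is clear if $b=0$. If $(m,n)=(2,4)$, let $\sigma$ be spanned by orthonormal vectors $f_1,f_2$. The identity says that $(a+b*)R(f_1,f_2)$ is orthogonal to $\sigma\wedge\sigma^\perp$. The symmetric operator $a+b*$ maps this subspace onto itself, so $R(f_1,f_2)$ is orthogonal to it as well.

Hence each Jacobi operator $R(\cdot,e)e$ is a multiple of the identity on $e^\perp$. Any two planes that share a line then have the same sectional curvature, so the curvature depends only on the point. By Schur's lemma it is constant.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{codim} concerns the pointwise property expressed by \eqref{rv}. For $2\le m\le n-2$ the system $\nH=0$ is overdetermined, and one could ask for the equivalence on whole submanifolds only. That weaker property may hold merely for lack of nonminimal solutions, by Corollary \ref{cor1}(ii). We do not classify the spaces that have it.

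\end{document}
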